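\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\codim}{\operatorname{codim}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\HH}{H_{\mathfrak m}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ul}{{\underline l}}
\newcommand{\uf}{{\underline f}}

\begin{document}

\title[Regularity of $k$-Buchsbaum varieties]{Hoa's conjecture and the regularity of $k$-Buchsbaum varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

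\begin{abstract}
Hoa conjectured that the regularity of a projective variety $X$ is at most $\lceil(\deg X-1)/\codim X\rceil+k$ if $X$ and all its proper linear sections are $k$-Buchsbaum, where $k\geq1$. This is known for curves and for $k=1$. First we show that it fails in all other cases. For every dimension $n\geq2$ and every $k\geq2$ there is a smooth counterexample, and even its sections by arbitrary complete intersections are $k$-Buchsbaum. Second we show that the correct term is $nk$ rather than $k$. More precisely, for large $k$ we determine the optimal bound exactly if $n\leq3$, and up to an additive constant depending only on $n$ in general. The results hold in every characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Castelnuovo's study of hyperplane sections of curves leads to regularity bounds in terms of the number
$$
\gamma(X)=\left\lceil\frac{\deg X-1}{\codim X}\right\rceil .
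$$
Here $X$ is a variety, by which we mean an integral, nondegenerate subscheme of positive codimension in a projective space over an algebraically closed field $K$. St\"uckrad and Vogel \cite{SV1} proved that $\reg X\leq\gamma(X)+1$ if $X$ is arithmetically Buchsbaum. Some hypothesis is needed, because McCullough and Peeva \cite{MP} have shown that no polynomial in the degree bounds the regularity of all varieties. The following numbers measure how far a scheme is from being arithmetically Cohen-Macaulay.

\begin{definition}
A projective subscheme $X$ is {\it $k$-Buchsbaum} if the $k$-th power of the irrelevant ideal annihilates $H^i_*(\cJ_X)$ for $1\leq i\leq\dim X$. The least such $k\geq0$ is denoted by $k(X)$.

We write $\bar k(X)$ for the supremum of the numbers $k(X\cap Z)$, where $Z$ runs through the complete intersections such that $\dim X\cap Z=\dim X-\codim Z\geq1$. The whole space is allowed as $Z$. If only linear subspaces $Z$ are used, then the supremum is denoted by $\tilde k(X)$.
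\end{definition}

Thus $k(X)\leq\tilde k(X)\leq\bar k(X)$. Regularity bounds for $k$-Buchsbaum varieties have been obtained and improved in a series of papers, among them \cite{HMV}, \cite{HM}, \cite{MV} and \cite{NS}. For a variety of dimension $n$ which is not arithmetically Cohen-Macaulay the outcome is
\begin{align}
\reg X&\leq\gamma(X)+n\,k(X),\label{weak}\\
\reg X&\leq\gamma(X)+n\,(\tilde k(X)-1)+1.\label{strong}
\end{align}
The factor $n$ was expected to be superfluous. Hoa's conjecture (cf.\ \cite{Mi1}, \cite{BM}, \cite{Mi2}) asserts that every variety satisfies
\begin{equation}\label{hoa}
\reg X\leq\gamma(X)+\max\{\tilde k(X),1\}.
\end{equation}
It follows from \eqref{strong} if $n=1$ or $\tilde k(X)=1$. Miyazaki \cite{Mi1} established it for divisors on rational normal scrolls. Replacing $\tilde k(X)$ by $k(X)$ gives a stronger form of the conjecture, and replacing it by $\bar k(X)$ gives a weaker one. Our first result disproves all three forms.

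\begin{theorem}\label{main1}
For all integers $n\geq2$ and $k\geq2$ there is a smooth variety $X$ of dimension $n$ such that
$$
k(X)=\tilde k(X)=\bar k(X)=k,\qquad\gamma(X)=2,\qquad\reg X=2k+1.
$$
\end{theorem}

For these varieties \eqref{hoa} predicts $\reg X\leq k+2$. One might still hope that the factor $n$ in \eqref{strong} can be replaced by an absolute constant. However, it cannot be lowered at all.

\begin{theorem}\label{main2}
Let $n\geq2$. For every sufficiently large integer $k$ there is a smooth variety $X$ of dimension $n$ such that
$$
k(X)=\tilde k(X)=k,\qquad\gamma(X)\leq(n-1)!+1,\qquad\reg X=nk+1.
$$
\end{theorem}

In particular, \eqref{strong} is an equality for these varieties if $n=2$ or $n=3$ (cf.\ Corollary \ref{optimal}).

Our approach has a parallel in Nagel's paper \cite{N}. Building on Auslander and Bridger \cite{AB}, he uses presentations
$$
0\to P\to E\to M\to0
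$$
in which $P$ has large depth, so that $E$ inherits the lower local cohomology of $M$. By iterating them he distributes the cohomology of a scheme among modules having only one intermediate cohomology module, and he follows the presentations through hyperplane sections. Sequences of a similar shape occur in our construction of varieties. In our presentations $P$ is Cohen-Macaulay of dimension $\dim M+1$, and $E$ keeps, in addition, the part of non-negative degree of the top cohomology of $M$. Iteration produces a module whose cohomology modules occupy consecutive blocks of $k$ degrees. A last presentation, in which $E$ and $M$ are coordinate rings, transfers these blocks to a variety with small $\gamma$.

The main difficulty is that $\tilde k$ and $\bar k$ take all sections into account, not only the general ones. We deal with it by using very incomplete linear systems. They are small enough to have no special members and large enough to generate all sections of degree $k$.

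Let us mention some related constructions. Evans and Griffith \cite{EG} realize prescribed local cohomology by domains, but the degree of the resulting varieties is too large for our purpose. Scrolls over curves are known to play an exceptional role for the regularity of the structure sheaf (cf.\ \cite{No}, \cite{KP}). The line bundles in Section \ref{sec-tower} are modelled on the line bundles on products of projective lines with which Eisenbud and Schreyer \cite{ES} produce supernatural cohomology.

Section \ref{sec-prelim} contains the facts on local cohomology and toric varieties that we need. In Section \ref{sec-ruled} we attach a ruled variety $X$ to a smooth variety $Y$ and bound $\tilde k(X)$ and $\bar k(X)$ in terms of $Y$. Theorem \ref{main1} is proved in Section \ref{sec-curves} by finding a suitable curve $Y$. In Section \ref{sec-tower} we construct the module mentioned above on a tower of $\PP^1$-bundles. The last section provides the linear system on this tower and completes the proof of Theorem \ref{main2}.

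\section{Preliminaries}\label{sec-prelim}

Modules are graded modules over a standard graded $K$-algebra, whose irrelevant ideal is always denoted by $\fm$. For a module $M$ we write $[M]_t$ for its component of degree $t$ and put
$$
a(M)=\inf\{t\mid[M]_t\neq0\},\qquad e(M)=\sup\{t\mid[M]_t\neq0\}.
$$
If $R$ is the homogeneous coordinate ring of $X$, then $H^i_*(\cJ_X)\cong\HH^i(R)$ for $1\leq i\leq\dim X$, and
$$
\reg X=\max_i\{e(\HH^i(R))+i+1\}.
$$
Saturation does not affect $\HH^i$ if $i\geq1$. Hence the relevant modules for the section of $X$ by forms $\uf=f_1,\ldots,f_s$ are $\HH^i(R/\uf R)$, $1\leq i\leq\dim X-s$.

A finitely generated module $M$ has {\it cohomology of finite length} if $\HH^i(M)$ has finite length for $i<\dim M$. Examples are the coordinate ring of a smooth variety and the module of twisted global sections of a line bundle on it. Let $M$ be such a module, and let $\uf$ be part of a homogeneous system of parameters. Then $M/\uf M$ again has cohomology of finite length, and the Koszul homology $H_j(\uf;M)$ has finite length for $j>0$ (cf.\ \cite{SV2}). Therefore a parameter $f$ of degree $e$ gives for $i\geq1$ an exact sequence
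\begin{equation}\label{les}
0\to\HH^i(M)/f\HH^i(M)\to\HH^i(M/fM)\to(0:_{\HH^{i+1}(M)}f)(-e)\to0.
\end{equation}
Moreover, the tensor product of the \v Cech complex and the Koszul complex provides a spectral sequence
\begin{equation}\label{spectral}
H_j(\uf;\HH^i(M))\ \Longrightarrow\ \HH^{i-j}(M/\uf M)\qquad(i-j\geq1).
\end{equation}

The next two lemmas will bound the degrees in the cohomology of a linear section from below and from above, respectively.

\begin{lemma}\label{lower}
Let $M$ have cohomology of finite length, and let $\ul=l_1,\ldots,l_s$ be linear forms which are part of a system of parameters. If $i\geq1$, then $\HH^i(M)\to\HH^i(M/\ul M)$ is surjective in all degrees less than
$$
\min_{1\leq j\leq s}\{a(\HH^{i+j}(M))+j\}.
$$
\end{lemma}

\begin{proof}
By \eqref{spectral} the cokernel has a filtration by subquotients of the modules $H_j(\ul;\HH^{i+j}(M))$, $1\leq j\leq s$. These are subquotients of direct sums of copies of $\HH^{i+j}(M)(-j)$.
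\end{proof}

\begin{lemma}\label{presentation}
Let $0\to P\to E\to M\to0$ be exact, where $M$ has cohomology of finite length and $P$ is Cohen-Macaulay of dimension $\dim M+1$. Let $\ul$ be a sequence of $s<\dim M$ linear forms which is part of a system of parameters of both $M$ and $P$. Then
$$
0\to P/\ul P\to E/\ul E\to M/\ul M\to0
$$
is exact, and $\HH^i(E/\ul E)\to\HH^i(M/\ul M)$ is injective for $i\leq\dim M-s$.
\end{lemma}

\begin{proof}
The module $P/\ul P$ is Cohen-Macaulay of dimension $\dim M+1-s>0$. Since $H_1(\ul;M)$ has finite length, the connecting map $H_1(\ul;M)\to P/\ul P$ is zero. Now take local cohomology.
\end{proof}

This lemma is our counterpart of the results on presentations and hyperplane sections in \cite[Section 3]{N}. Since we will show that the known bound \eqref{strong} is sharp, we recall its proof.

\begin{lemma}\label{upper}
Let $X$ be a variety of dimension $n$ with $\tilde k(X)\leq k$, where $k\geq1$. Then $\reg X\leq\gamma(X)+n(k-1)+1$.
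\end{lemma}

\begin{proof}
Let $R$ be the coordinate ring of $X$, and let $\rho$ be the regularity of the section defined by a general linear form $l$. By \eqref{les} we have $e(\HH^i(R))\leq\rho-i-1$ for $i\geq2$ and $e(\HH^1(R)/l\HH^1(R))\leq\rho-2$. As $l^k$ annihilates $\HH^1(R)$, we get $e(\HH^1(R))\leq\rho+k-3$. Thus $\reg X\leq\rho+k-1$. After $n$ steps we arrive at the general hyperplane section of an integral curve. Its regularity is at most $\gamma(X)+1$ by Castelnuovo's estimate (cf.\ \cite{Ba} for positive characteristic).
\end{proof}

Now we turn to smooth projective toric varieties, for which we refer to \cite{Da}. On such a variety a nef divisor is base point free and has no higher cohomology. An ample divisor is very ample, and its section ring is Cohen-Macaulay. Products of spaces of sections are denoted by juxtaposition.

\begin{lemma}\label{mult}
Let $B$ be a smooth projective toric variety of dimension at most $n$. Let $G$ and $F$ be divisors such that $F$ and $G-nF$ are nef. If $U\subset H^0(F)$ is base point free, then $H^0(G)\,U=H^0(G+F)$.
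\end{lemma}

\begin{proof}
The Koszul complex
$$
\cdots\to\textstyle\bigwedge^2U\otimes\cO(G-F)\to U\otimes\cO(G)\to\cO(G+F)\to0
$$
is exact, and $H^i(G-iF)=0$ for $1\leq i\leq n$.
\end{proof}

\begin{lemma}\label{divisor}
Let $L$ and $D$ be ample divisors on a smooth projective toric variety $B$ of dimension $d+1\geq2$, and let $Y\in|D|$ be smooth. Put $N=\bigoplus_tH^0(tL-D)$. Let $k\geq d+1$, and suppose that $a(N)\geq k$ and that $V\subset H^0(L)$ satisfies $V^k=H^0(kL)$. Then $V$ embeds $Y$ as a variety in $\PP(V)$. Let $A$ be its coordinate ring.

If $\ul$ is a sequence of $s\leq d$ elements of $V$ cutting both $B$ and $Y$ in codimension $s$, then there are homomorphisms
$$
\delta^i:\HH^i(A/\ul A)\to\HH^{i+1}(N/\ul N),\qquad1\leq i\leq d+1-s.
$$
They are injective if $i\geq2$, and $\ker\delta^1$ is concentrated in the degrees $1,\ldots,k-1$. If $s=0$, then $\delta^1$ is surjective.
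\end{lemma}

\begin{proof}
Let $T$ be the section ring of $L$, and let $T'$ be the subalgebra generated by $V$. The system $V$ is base point free because $V^k$ is. Hence Lemma \ref{mult} shows that $T/T'$ is concentrated in the degrees $1,\ldots,k-1$. In particular, $V$ embeds $B$. The divisor $Y$ is connected, thus integral. We identify $N$ with its ideal in $T$. Since $a(N)\geq k\geq2$, we have $N\subset T'$, $A=T'/N$, and $Y$ is nondegenerate.

Put $A^+=T/N$. The map $A/\ul A\to A^+/\ul A^+$ has a kernel of finite length, and its cokernel is a quotient of $T/T'$. Therefore it induces isomorphisms on $\HH^i$ for $i\geq2$. On $\HH^1$ it induces an epimorphism whose kernel is a quotient of $T/T'$.

In the exact sequence $N/\ul N\to T/\ul T\to A^+/\ul A^+\to0$ the first map has a kernel of finite length, and $T/\ul T$ is Cohen-Macaulay of dimension $d+2-s$. So we obtain maps $\HH^i(A^+/\ul A^+)\to\HH^{i+1}(N/\ul N)$ which are injective for $i\leq d+1-s$ and bijective for $i\leq d-s$. The maps $\delta^i$ are the compositions.
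\end{proof}

\section{Ruled varieties}\label{sec-ruled}

The goal of this section is to transfer the cohomology of a given variety to a variety with small $\gamma$, and to control all sections of the latter.

Let $Y$ be a smooth variety of dimension $d\geq1$ with coordinate ring $A$. We assume that
\begin{equation}\label{negative}
H^i(Y,\cO_Y(t))=0\qquad\mbox{if $i<d$ and $t<0$.}
\end{equation}
This is no restriction if $Y$ is a curve. Fix $r\geq1$. Let $\mu\geq1$ be so large that all modules $\HH^i(A)$ vanish in degrees $\geq\mu$. We consider
$$
X=\PP(\cO_Y(1)\oplus\cO_Y(\mu)^r),
$$
which is smooth of dimension $n=d+r$. Our convention is that the tautological bundle of $\PP(\mathcal E)$ has direct image $\mathcal E$. The analogous bundle over the ambient space of $Y$ has a very ample tautological bundle. Thus $X$ is embedded as a variety with coordinate ring
$$
R=K\big[[A]_1u,\,[A]_\mu v_1,\ldots,[A]_\mu v_r\big]\subset A[u,v_1,\ldots,v_r].
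$$
Putting $u=1$ and $v_1=\cdots=v_r=0$ we get a presentation
\begin{equation}\label{ringpres}
0\to P\to R\to A\to0.
\end{equation}

\begin{lemma}\label{ruled}
With the notation above we have:
\begin{itemize}
\item[(a)] For $i\leq n$ the map $R\to A$ induces an isomorphism $\HH^i(R)\cong[\HH^i(A)]_{\geq0}$. Furthermore, $e(\HH^{n+1}(R))\leq-r-1$. In particular, $\reg X=\reg Y$ if $\reg Y>d+1$.
\item[(b)] If $r=1$, then $P$ is Cohen-Macaulay of dimension $n+1$.
\item[(c)] If $r=1$ or $d=1$, then $\gamma(X)\leq d!+1$ for $\mu\gg0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $t\geq0$ the direct image of $\cO_X(t)$ on $Y$ is the sum of the bundles $\cO_Y(a+\mu|b|)$, where $a\geq0$, $b\in\mathbb N^r$ and $a+|b|=t$. There are no higher direct images. The summands with $b\neq0$ have no higher cohomology, and all their sections belong to $R$. The summand with $b=0$ is $\cO_Y(t)$, and the projection onto it corresponds to $R\to A$.

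For $t<0$ only the $r$-th higher direct image can be non-zero. It vanishes if $t\geq-r$, and otherwise it is a sum of negative twists of $\cO_Y$. By \eqref{negative} we get $H^i(X,\cO_X(t))=0$ for $i<n$. This proves the first two claims in (a). The third follows because $\HH^{n+1}(R)$ and $[\HH^{d+1}(A)]_{<0}$ contribute at most $d+1$ to $\reg X$ and $\reg Y$, respectively.

If $r=1$, then $\HH^i(R)\to\HH^i(A)$ is bijective for $i<n$ and injective for $i=n$. This gives (b).

Finally, $\codim X$ is asymptotic to $r\mu^d\deg Y/d!$ as $\mu\to\infty$. The degree of $X$ is $(1+\mu+\cdots+\mu^d)\deg Y$ if $r=1$, and it is $(1+r\mu)\deg Y$ if $d=1$. In both cases $\deg X/\codim X$ tends to $d!$.
\end{proof}

We first treat the case where $Y$ is a curve. Here we can handle sections by forms of arbitrary degrees.

\begin{proposition}\label{curvecrit}
Let $d=1$ and $k\geq1$. Suppose that
\begin{itemize}
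\item[(i)] $\fm^k\HH^1(A)=0$ and $e(\HH^2(A))<k$,
\item[(ii)] $e(\HH^1(A)/f\HH^1(A))<k+\deg f$ for every non-zero form $f\in A$ of positive degree.
\end{itemize}
Then $\bar k(X)\leq k$.
\end{proposition}

\begin{proof}
Let $f_1,\ldots,f_s\in R$, $s\leq n-1$, be part of a homogeneous system of parameters, with degrees $e_1\leq\cdots\leq e_s$. Put $R_j=R/(f_1,\ldots,f_j)$.

By Lemma \ref{ruled} we have $\HH^i(R)=0$ for $3\leq i\leq n$, and $\HH^2(R)$ is concentrated in the degrees $0,\ldots,k-1$. Hence \eqref{spectral} yields for $j\leq s$ the following facts. The module $\HH^i(R_j)$ vanishes if $3\leq i\leq n-j$. If $n-j\geq2$, then $\HH^2(R_j)$ is a quotient of $\HH^2(R)$. The cokernel $C_j$ of $\HH^1(R)\to\HH^1(R_j)$ is a subquotient of $H_1(f_1,\ldots,f_j;\HH^2(R))$, so $\fm^kC_j=0$. It remains to show that $\fm^k\HH^1(R_s)=0$.

Let $w\leq s$ be maximal such that $f_1,\ldots,f_w\in P$. Then $R\to A$ factors through $R_w$, and the composition $\HH^1(R)\to\HH^1(R_w)\to\HH^1(A)$ is an isomorphism. Therefore $\HH^1(R_w)\cong\HH^1(A)\oplus C_w$ is annihilated by $\fm^k$. We are done if $w=s$.

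Otherwise, let $x\in\HH^1(R_s)$ be homogeneous. Assume first that $\deg x<e_{w+1}$. For $j>w$ the cokernel of $\HH^1(R_{j-1})\to\HH^1(R_j)$ is contained in $\HH^2(R_{j-1})(-e_j)$, which vanishes in degrees less than $e_{w+1}$. Thus $x$ comes from $\HH^1(R_w)$, and $\fm^kx=0$.

Now assume that $\deg x\geq e_{w+1}$. Since $\fm^kC_s=0$, the module $\fm^kx$ lies in the image of $\HH^1(R)/f_{w+1}\HH^1(R)$. It is concentrated in degrees $\geq k+e_{w+1}$. The image of $f_{w+1}$ in $A$ is not zero, so (ii) gives $\fm^kx=0$.
\end{proof}

In higher dimension we restrict ourselves to linear sections.

\begin{proposition}\label{gencrit}
Let $r=1$ and $k\geq1$. Suppose that $a(\HH^i(A))\geq d$ for $2\leq i\leq d$, and that every sequence $\ul$ of $s$ linearly independent elements of $[A]_1$, $0\leq s\leq d$, satisfies:
\begin{itemize}
\item[(i)] $\ul$ is part of a system of parameters of $A$,
\item[(ii)] $\fm^k\HH^i(A/\ul A)=0$ for $1\leq i\leq d-s$,
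\item[(iii)] $e(\HH^{d+1-s}(A/\ul A))<k+s$.
\end{itemize}
Then $\tilde k(X)\leq k$.
\end{proposition}

\begin{proof}
Let $\ul=l_1,\ldots,l_s\in[R]_1$, $s\leq d=n-1$, be part of a system of parameters of $R$. We have to show that $\fm^k\HH^i(R/\ul R)=0$ for $1\leq i\leq n-s$.

{\it Case 1}: The images of $l_1,\ldots,l_s$ in $A$ are linearly independent. Then Lemma \ref{presentation} applies to \eqref{ringpres}. It shows that $\HH^i(R/\ul R)\to\HH^i(A/\ul A)$ is injective for $i\leq n-s$. By (ii) only $i=n-s$ has to be considered. Let $x\in\HH^{n-s}(R/\ul R)$ be homogeneous. If $\deg x\geq s$, then $\fm^kx=0$ by (iii).

Let $\deg x<s$. We know that $a(\HH^n(R))\geq0$ and that $a(\HH^j(R))\geq d\geq s$ for $2\leq j<n$. By Lemma \ref{lower} the element $x$ comes from $\HH^{n-s}(R)$. If $s\geq1$, then this module is annihilated by $\fm^k$ according to (ii). If $s=0$, then $x=0$ because its degree is negative.

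{\it Case 2}: The images span a space of dimension $w<s$. Then
$$
n-w\leq\dim A/\ul A\leq\dim R/\ul R=n+1-s,
$$
so $w=s-1$. We may assume that $l_s\in P$ and that Case 1 applies to $l_1,\ldots,l_{s-1}$. Let $R'$ and $A'$ be the quotients of $R$ and $A$ by these $s-1$ forms. The map $R'\to A'$ factors through $R/\ul R$. Together with \eqref{les} it gives for $1\leq i\leq n-s$ a homomorphism
$$
\HH^i(R/\ul R)\to\HH^i(A')\oplus\HH^{i+1}(R')(-1).
$$
An element of its kernel comes from an element of $\HH^i(R')$ which maps to zero in $\HH^i(A')$. By Case 1 such an element is zero. Thus the homomorphism is injective. The first summand is annihilated by $\fm^k$ due to (ii), and the second one due to Case 1.
\end{proof}

\section{Scrolls over curves}\label{sec-curves}

In this section we prove Theorem \ref{main1}. We begin with an example in which no attention is paid to the sections.

\begin{example}
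Let $k\geq1$, and let $Y$ be a smooth curve of type $(k+1,2k+2)$ on a smooth quadric in $\PP^3$. By the K\"unneth formula $\HH^1(A)$ is non-zero exactly in the degrees $k+1,\ldots,2k$, and $e(\HH^2(A))<k$. Lemma \ref{ruled} provides a smooth $k$-Buchsbaum surface with $\gamma(X)\leq2$ and $\reg X=2k+2$. Hence \eqref{weak} is sharp for surfaces. Taking $k=1$ we see that the bound of St\"uckrad and Vogel does not extend to quasi-Buchsbaum surfaces.
\end{example}

In order to satisfy condition (ii) of Proposition \ref{curvecrit} we replace the quadric by a projection of an unbalanced rational scroll. Fix $k\geq2$. Let $p$ be a large integer, and put $\alpha=2p^k$. We consider the toric surface
$$
B=\PP(\cO_{\PP^1}(\alpha)\oplus\cO_{\PP^1}(k\alpha))
$$
with tautological divisor $L$ and fibre $\Phi$. Let $C\subset B$ be the section on which $L$ has degree $\alpha$.

\begin{lemma}\label{sparse1}
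If $p\gg0$, then there is a subspace $V\subset H^0(B,L)$ such that $V^k=H^0(B,kL)$ and the maps $\Sym^eV\to H^0(C,eL)$ are injective for all $e<k$.
\end{lemma}

\begin{proof}
It suffices to require the injectivity for $e=k-1$. For a fixed integer $v$ both properties are open conditions on linear maps $K^v\to H^0(L)$. Thus it is enough to satisfy them separately for the same $v$.

For $\lambda\in\{\alpha,k\alpha\}$ let $S(\lambda)$ be the set of integers in $[0,\lambda]$ which are congruent modulo $p^k$ to one of the numbers $\pm cp^i$, where $0\leq c<p$ and $0\leq i<k$. We claim that for any $\lambda_1,\ldots,\lambda_k\in\{\alpha,k\alpha\}$ the set $S(\lambda_1)+\cdots+S(\lambda_k)$ contains every integer $z$ with $0\leq z\leq\sum\lambda_i$. As $S(\lambda)=\lambda-S(\lambda)$, we may assume that $2z\leq\sum\lambda_i$. Then we can write
$$
z=\sum_{i=1}^k(y_ip^k+c_ip^{i-1})
$$
with integers $0\leq y_i\leq\lambda_i/(2p^k)$ and $0\leq c_i<p$. The $i$-th term is at most $\lambda_i/2+p^k\leq\lambda_i$, so it lies in $S(\lambda_i)$. This proves the claim.

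We have $H^0(kL)=\bigoplus_{b=0}^kH^0(\cO_{\PP^1}((k-b)\alpha+bk\alpha))$. In the two summands of $H^0(L)$ take the monomials with exponents in $S(\alpha)$ and $S(k\alpha)$, respectively. By the claim their products span $H^0(kL)$. Their number $v$ is at most $4k(k+2)p$.

For the second property we use the following theorem of Bose and Chowla \cite{BC}. For every prime $\ell$ and every $h\geq1$ there are $\ell$ integers in $[0,\ell^h]$ such that distinct multisets of $h$ of them have distinct sums. Take $h=k-1$ and $v\leq\ell\leq2v$. For $p\gg0$ we have $\ell^{k-1}\leq\alpha$. Hence there are $v$ monomials in $H^0(C,L)=H^0(\cO_{\PP^1}(\alpha))$ whose products of $k-1$ factors are pairwise distinct. They lift to $H^0(B,L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The divisor $D=kL+k\alpha\Phi$ is very ample. Let $Y\in|D|$ be smooth, and put $N=\bigoplus_tH^0(tL-D)$.

If $t<k$, then the direct image of $\cO(tL-D)$ on $\PP^1$ vanishes, and the first higher direct image is a sum of line bundles of negative degree. So $H^0(tL-D)=H^1(tL-D)=0$. If $t\geq k$, then the higher direct image vanishes and the direct image is
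$$
\bigoplus_{b=0}^{t-k}\cO_{\PP^1}\big((t-k-b)\alpha+(b-1)k\alpha\big).
$$
Only the summand with $b=0$ can have negative degree, and it is the restriction to $C$. We conclude that $a(N)\geq k$, that $e(\HH^3(N))<k$, and that restriction to $C$ is an isomorphism of modules
$$
\HH^2(N)\cong M:=\bigoplus_{t=k}^{2k-1}H^1\big(\cO_{\PP^1}((t-2k)\alpha)\big).
$$

Embed $Y$ by a system $V$ as in Lemma \ref{sparse1}. Lemma \ref{divisor} gives $e(\HH^2(A))<k$ and an epimorphism $\HH^1(A)\to M$ whose kernel $M'$ is concentrated in the degrees $1,\ldots,k-1$. The submodule $[\HH^1(A)]_{\geq k}$ is a complement of $M'$, so $\HH^1(A)\cong M'\oplus M$. Thus $\fm^k\HH^1(A)=0$ and $\reg Y=2k+1$.

Let $f\in A$ be a non-zero form of degree $e\geq1$. If $e\geq k$, then condition (ii) of Proposition \ref{curvecrit} holds because $e(\HH^1(A))=2k-1$. If $e<k$, then a preimage of $f$ in $\Sym^eV$ does not vanish on $C$. Multiplication by a non-zero section is surjective on the first cohomology of line bundles on $\PP^1$. Hence $f[M]_{t-e}=[M]_t$ for $t\geq k+e$, and (ii) holds again. The case $e=k-1$ also shows that $\fm^{k-1}M\neq0$.

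Now let $X$ be the variety of Section \ref{sec-ruled} with $r=n-1$ and $\mu\gg0$. Lemma \ref{ruled} and Proposition \ref{curvecrit} give $\reg X=2k+1$, $\gamma(X)\leq2$ and $k\leq k(X)\leq\bar k(X)\leq k$. Finally, $\gamma(X)\neq1$ because varieties of minimal degree are arithmetically Cohen-Macaulay.
\end{proof}

\section{Towers of projective lines}\label{sec-tower}

The module $N$ of the previous section has one block of intermediate cohomology. Now we want to produce $n-1$ blocks, each starting where the previous one ends.

Fix integers $n,k,q\geq2$ and put $\nu=nk$. We define smooth projective toric varieties $B_j$ of dimension $j$ together with divisors $L_j$. Let $B_0$ be a point and $L_0=0$. For $0\leq j<n$ put
$$
\pi:B_{j+1}=\PP(\cO\oplus\cO(\nu L_j))\to B_j,\qquad L_{j+1}=q\xi_{j+1}+L_j,
$$
where $\xi_{j+1}$ is the tautological divisor. Pull-backs are suppressed in the notation. The divisors $\xi_j$ are nef. By induction $\xi_1+\cdots+\xi_j$ is ample on $B_j$, and $L_j$ is its $q$-th multiple.

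We identify $B_j$ with the section of $\pi$ given by the quotient $\cO$. Its class is $\xi_{j+1}-\nu L_j$, and $L_{j+1}$ restricts to $L_j$ on it. For every integer $y$ we have
\begin{equation}\label{push}
\pi_*\cO(y\xi_{j+1})=\bigoplus_{0\leq b\leq y}\cO(b\nu L_j),\qquad
R^1\pi_*\cO(y\xi_{j+1})=\bigoplus_{y<b<0}\cO(b\nu L_j).
\end{equation}
The same formulas hold for $\cO(y\xi_{j+1}-B_j)$ with the ranges $1\leq b\leq y$ and $y<b\leq0$, respectively.

Put $D_j=k(L_1+\cdots+L_j)$ and
$$
N_j=\bigoplus_tH^0(B_j,tL_j-D_j).
$$
Moreover, let $P_1=N_1$, and for $j\geq2$ let
$$
P_j=\bigoplus_tH^0(B_j,tL_j-D_j-B_{j-1}).
$$
By means of the inclusions $B_1\subset\cdots\subset B_n$ all these are modules over the section ring of $L_n$.

\begin{lemma}\label{tower}
For $1\leq j\leq n$ we have:
\begin{itemize}
\item[(a)] $P_j$ is Cohen-Macaulay of dimension $j+1$, and $e(\HH^{j+1}(P_j))<k$.
\item[(b)] $a(N_j)\geq k$ and $e(\HH^{j+1}(N_j))<k$.
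\item[(c)] If $j\geq2$, then there is an exact sequence
$$
0\to P_j\to N_j\to N_{j-1}(-k)\to0.
$$
For $2\leq i\leq j$ it induces an isomorphism $\HH^i(N_j)\cong[\HH^i(N_{j-1})]_{\geq0}(-k)$. This module is concentrated in the degrees $t$ with
$$
(j+1-i)k\leq t<(j+2-i)k.
$$
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $j$. The case $j=1$ is clear since $[N_1]_t=H^0(\cO_{\PP^1}(q(t-k)))$. Assume the claims for some $j<n$. They imply that
\begin{equation}\label{vanish}
H^i(B_j,wL_j-D_j)=0\quad\mbox{if $i>0$ and $w\geq\nu$, or if $i<j$ and $w<0$.}
\end{equation}
Put $u=t-k$. Then
$$
tL_{j+1}-D_{j+1}=qu\,\xi_{j+1}+(uL_j-D_j),
$$
and the restriction of this divisor to $B_j$ is $uL_j-D_j$. By \eqref{push} the direct images of $\cO(tL_{j+1}-D_{j+1})$ and of $\cO(tL_{j+1}-D_{j+1}-B_j)$ are sums of bundles $\cO((u+b\nu)L_j-D_j)$.

If $u<0$, then only $R^1\pi_*$ occurs, and $b\leq0$. By \eqref{vanish} both line bundles have no cohomology except $H^{j+1}$.

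If $u\geq0$, then only $\pi_*$ occurs. By \eqref{vanish} the summands with $b\geq1$ have no higher cohomology. Hence the second line bundle has no higher cohomology, and for the first one restriction to $B_j$ is bijective on $H^i$ for all $i\geq1$.

This proves (a), (b), the exactness of the sequence and the isomorphisms in (c). The range of degrees follows from the induction hypothesis.
\end{proof}

From now on we write $B$, $L$, $D$, $N$ for $B_n$, $L_n$, $D_n$, $N_n$. Repeated use of (c) shows that restriction to $B_1$ gives an isomorphism
\begin{equation}\label{last}
\HH^2(N)\cong\bigoplus_{t=(n-1)k}^{nk-1}H^1\big(\cO_{\PP^1}(q(t-nk))\big).
\end{equation}
The next result says that the blocks do not merge under linear sections, provided these meet the subvarieties $B_j$ properly.

\begin{proposition}\label{blocks}
Let $\ul$ be a sequence of $s\leq n-1$ elements of $H^0(L)$ which cuts $B_j$ in codimension $s$ whenever $s\leq j\leq n$. Then $e(\HH^{n+1-s}(N/\ul N))<k+s$. For $2\leq i\leq n-s$ the module $\HH^i(N/\ul N)$ is concentrated in the degrees $t$ with
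$$
(n+1-s-i)k+s\leq t<(n+2-s-i)k+s.
$$
\end{proposition}

\begin{proof}
Let $2\leq i\leq n-s$. Lemmas \ref{lower} and \ref{tower} give
$$
a(\HH^i(N/\ul N))\geq\min_{0\leq j\leq s}\{(n+1-i-j)k+j\}=(n+1-s-i)k+s.
$$
For the upper bounds we show by induction on $j\geq\max\{s,1\}$ that
$$
e(\HH^i(N_j/\ul N_j))<(j+2-s-i)k+s\qquad\mbox{if }2\leq i\leq j+1-s.
$$
There is nothing to prove if $j=s$. If $s=0$ and $j=1$, then this is Lemma \ref{tower}(b). In the remaining cases Lemma \ref{presentation} applies to the sequence in Lemma \ref{tower}(c). If $i\leq j-s$, then $\HH^i(N_j/\ul N_j)$ embeds into $\HH^i(N_{j-1}/\ul N_{j-1})(-k)$, and we use the induction hypothesis. If $i=j+1-s$, then it is a quotient of $\HH^i(P_j/\ul P_j)$. The latter vanishes in degrees $\geq k+s$ by Lemma \ref{tower}(a) and \eqref{les}.
\end{proof}

\section{Varieties of large regularity}

We keep the notation of the previous section. It remains to find a linear system on $B$ such that Proposition \ref{blocks} applies to all its independent sequences and such that Lemma \ref{divisor} is available. The first requirement is met by general systems of small dimension.

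\begin{lemma}\label{proper}
Let $Z\subset B$ be irreducible and closed, and let $nv\leq q$. Then a general linear map $\varphi:K^v\to H^0(L)$ has the following property. For every $s\leq\dim Z$ the images of any $s$ linearly independent vectors cut $Z$ in codimension $s$.
\end{lemma}

\begin{proof}
Since $L$ is the $q$-th multiple of a very ample divisor, every irreducible closed subset of positive dimension imposes at least $q+1$ conditions on $H^0(L)$.

Let $\Sigma_s\subset H^0(L)^s$ be the closed set of sequences whose zero set on $Z$ has dimension greater than $\dim Z-s$. We claim that $\codim\Sigma_s\geq q+1$ for $s\leq\dim Z$. The set $\Sigma_0$ is empty. A sequence of length $s-1$ outside $\Sigma_{s-1}$ has a zero set of pure dimension $\dim Z-s+1>0$. So the fibre of $\Sigma_s$ over it is a finite union of linear subspaces of codimension at least $q+1$. The claim follows by induction.

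Hence the maps $\varphi$ for which the assertion fails on a fixed $s$-dimensional subspace of $K^v$ form a set of codimension at least $q+1$. These subspaces are parametrized by a variety of dimension at most $nv\leq q$.
\end{proof}

On the other hand, small systems suffice to generate all sections of $kL$.

\begin{lemma}\label{sparse2}
Fix $n$ and put $q=k^n$. If $k\gg0$, then there is a subspace $V\subset H^0(L)$ such that $n\dim V\leq q$ and $V^k=H^0(kL)$.
\end{lemma}

\begin{proof}
All implied constants depend only on $n$. Recall that a base point free divisor on a variety of dimension $j$ has a base point free space of sections of dimension at most $j+1$.

(I) We construct divisors $F_1,\ldots,F_h$, each of the form $a\xi_j$ with $1\leq a\leq q$, and subspaces $W_i\subset H^0(F_i)$ such that
$$
\sum F_i=nL,\quad W_1\cdots W_h=H^0(nL),\quad h=O(\log k),\quad\dim W_i=O(k^{n-1}).
$$
Starting with $H^0(nL_0)=K$, it suffices to pass from $H^0(nL_j)$ to $H^0(nL_{j+1})$ by means of $O(\log k)$ such factors. Write $\xi=\xi_{j+1}$. Choose a base point free subspace $U\subset H^0(B_j,L_j)$ of dimension at most $j+1\leq n$, and put
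$$
W=K\oplus U^\nu\subset K\oplus H^0(\nu L_j)=H^0(\xi).
$$
Then $\dim W\leq1+(\nu+1)^{n-1}$. By Lemma \ref{mult} and \eqref{push} we get
$$
H^0(nL_j)\,W^n=\bigoplus_{b=0}^nH^0((n+b\nu)L_j)=H^0(nL_j+n\xi).
$$
Suppose that we have reached $H^0(nL_j+y\xi)$, where $n\leq y<nq$. Put $a=\min\{\lfloor y/n\rfloor,nq-y\}$, and multiply by a base point free subspace of $H^0(a\xi)$ of dimension at most $n+1$. According to Lemma \ref{mult} the result is $H^0(nL_j+(y+a)\xi)$. Since $\lfloor y/n\rfloor\geq y/(2n)$, we arrive at $y=nq$ after $O(\log q)=O(\log k)$ steps.

(II) The divisors $L-F_i$ are nef. Choose base point free subspaces $U_i\subset H^0(L-F_i)$ of dimension at most $n+1$, and put $V=\sum_iW_iU_i$. Then $\dim V=O(k^{n-1}\log k)$. Repeated use of Lemma \ref{mult} shows that
$$
V^h\supset H^0(nL)\,U_1\cdots U_h=H^0(hL).
$$
In particular, $V$ is base point free. As $h\geq n$, the same lemma gives $V^t=H^0(tL)$ for all $t\geq h$. For $k\gg0$ we have $h\leq k$ and $n\dim V\leq k^n$.
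\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $k\geq n$ be large and $q=k^n$. The divisor $D$ is ample, so there is a smooth $Y\in|D|$. It has dimension $d=n-1$. Let $v$ be the dimension of the space found in Lemma \ref{sparse2}, and let $V$ be the image of a general linear map $K^v\to H^0(L)$. Then $V^k=H^0(kL)$ because this is an open condition. Moreover, $V$ has the property of Lemma \ref{proper} for each of the varieties $B_1,\ldots,B_n$ and $Y$. We embed $Y$ by $V$ and denote its coordinate ring by $A$.

We check the hypotheses of Proposition \ref{gencrit}. Let $\ul$ consist of $s\leq d$ linearly independent elements of $V$. Condition (i) holds by the choice of $V$, and both Lemma \ref{divisor} and Proposition \ref{blocks} apply to $\ul$. They give (iii) at once.

For $1\leq i\leq d-s$ the module $\HH^{i+1}(N/\ul N)$ is concentrated in $k$ consecutive degrees, all of which are at least $k$. This proves (ii) if $i\geq2$. If $i=1$, then $\HH^1(A/\ul A)$ is the direct sum of $\ker\delta^1$ and of its submodule of elements of degree $\geq k$. The latter embeds into $\HH^2(N/\ul N)$. Both summands are annihilated by $\fm^k$, so (ii) holds in this case too.

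Taking $s=0$ we see that $a(\HH^i(A))\geq k\geq d$ for $2\leq i\leq d$. In particular, \eqref{negative} is satisfied. We also get $e(\HH^i(A))<(n+1-i)k$ for $1\leq i\leq n$.

The module $\HH^1(A)$ maps onto the module \eqref{last}. A non-zero $l\in V$ does not vanish on $B_1$. Hence $l^{k-1}$ maps the first component of \eqref{last} onto the last one, which is $H^1(\cO_{\PP^1}(-q))\neq0$. It follows that $\fm^{k-1}\HH^1(A)\neq0$ and $\reg Y=nk+1$.

Now let $X$ be the variety of Section \ref{sec-ruled} with $r=1$ and $\mu\gg0$. It is smooth of dimension $n$. Lemma \ref{ruled} gives $\reg X=nk+1$, $\gamma(X)\leq(n-1)!+1$ and $k(X)\geq k$. Proposition \ref{gencrit} gives $\tilde k(X)\leq k$.
\end{proof}

Let $c(n,k)$ denote the maximum of $\reg X-\gamma(X)$ over all $n$-dimensional varieties with $\tilde k(X)\leq k$. Hoa's conjecture says that $c(n,k)\leq k$ for $k\geq1$. Combining our theorems with Lemma \ref{upper} we obtain the following.

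\begin{corollary}\label{optimal}
We have $c(2,k)=2k-1$ for all $k\geq2$, and $c(n,k)\geq2k-1$ for all $n,k\geq2$. If $n\geq2$ is fixed and $k\gg0$, then
$$
nk-(n-1)!\leq c(n,k)\leq nk-(n-1).
$$
In particular, $c(3,k)=3k-2$ for $k\gg0$, and $c(n,k)/k$ tends to $n$ as $k\to\infty$. The same statements hold if only smooth varieties are considered.
\end{corollary}

\begin{remark}
(i) The codimension of our examples is large, and it grows with $k$. We make no claim about varieties of fixed codimension and large degree.

(ii) By Theorem \ref{main1} the bound \eqref{strong} remains sharp for surfaces if $\tilde k(X)$ is replaced by $\bar k(X)$. In dimension $n\geq3$ our results only show that the optimal coefficient of $\bar k(X)$ lies between $2$ and $n$.
\end{remark}

\end{document}
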